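\documentclass[letterpaper,12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\let\le\leqslant
\let\ge\geqslant
\let\epsi\varepsilon
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the $5/2$ Lower Bound\\ for Online Coloring of Short Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chybowska-Sok\'o\l{}, Gutowski, Junosza-Szaniawski, Mikos, and Polak proved that,
for every $\epsi>0$ and large enough $\sigma$, intervals with lengths in
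$[1,\sigma]$ cannot be colored online with asymptotic competitive ratio
$5/2-\epsi$. We give a simpler proof. The input is drawn at random, without regard
to the algorithm, and the analysis rests on one counting inequality, which comes
from the five-cycle. The proof also applies to randomized algorithms, and it
reduces the required $\sigma$ from exponential to polynomial in $1/\epsi$.
In particular, ratio $2$ is ruled out already for $\sigma=64$, rather than for
$\sigma>2^{78}$.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{online coloring} algorithm receives the vertices of a graph one at a time
and has to fix the color of each before it sees the next. Its quality is measured
by comparing the number of colors it spends with the chromatic number.
For interval graphs the best possible ratio is $3$~\cite{KiersteadT81}, while for
intervals of unit length FirstFit achieves ratio $2$~\cite{EpsteinL05}.
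Chybowska-Sok\'o\l{} et al.~\cite{Short} introduced a family of problems that
connects these two cases.

\begin{definition}
Let $\sigma\ge1$. In online \emph{$\sigma$-interval coloring} the input is a
sequence of closed intervals with lengths in $[1,\sigma]$, given by their endpoints.
Each interval is colored on arrival, and intersecting intervals must get
different colors.
\end{definition}

The main theorem of~\cite{Short} is a lower bound that tends to $5/2$ as $\sigma$
grows. Most of the work in its proof goes into finding four regions of the line in
which the algorithm has used many of the same colors. This search is also what
makes the intervals so long. It prompts the following question.

\begin{question}\label{que:common}
Can the $5/2$ lower bound be proved without finding regions that share colors?
\end{question}

\subsection{Our Results}

We use the same performance measure as~\cite{Short}.

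\begin{definition}
For an online algorithm $A$, let $A(\omega)$ be the largest number of colors it
spends on an $\omega$-colorable input. The algorithm is (asymptotically)
\emph{$\alpha$-competitive} if
$\limsup_{\omega\to\infty}A(\omega)/\omega\le\alpha$.
\end{definition}

We answer Question~\ref{que:common} positively, with the following explicit bound.

\begin{restatable}{theorem}{MainThm}\label{thm:main}
Let $n\ge1$ be an integer and let $\alpha_n=\frac52-\left(\frac23\right)^{n-1}$.
No online algorithm for $4^n$-interval coloring is $\alpha$-competitive with
$\alpha<\alpha_n$.
\end{restatable}

Taking the least $n\ge1$ with $(2/3)^{n-1}<\epsi$ gives the main theorem
of~\cite{Short}.

\begin{corollary}\label{cor:main}
For each $\epsi>0$ there is a $\sigma\ge1$ for which online $\sigma$-interval
coloring has no $(5/2-\epsi)$-competitive algorithm.
\end{corollary}

As $\log4/\log(3/2)<3.42$, we get $\sigma=O(\epsi^{-3.42})$ for $\epsi\to0$,
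whereas the value in~\cite{Short} is exponential in $1/\epsi$.
Two remarks after the proof extend the lower bound to randomized algorithms and to
algorithms that are told $\omega$ in advance.

\subsection{Related Work}

Kierstead and Trotter~\cite{KiersteadT81} force $3\omega-2$ colors on
$\omega$-colorable inputs, but the lengths of their intervals grow with $\omega$.
Leonardi and Vitaletti~\cite{LeonardiV98} showed that randomization does not improve
on ratio $3$, again with no restriction on lengths.
For bounded lengths, Curbelo~\cite{Curbelo} proved a lower bound of $3-\epsi$ against
algorithms that see only the graph. His adversary decides where the intervals lie
after they are colored, so that result does not imply Corollary~\ref{cor:main}.
We know of no earlier proof of the corollary other than that of~\cite{Short}.

Our construction owes its geometry to~\cite[Section~3.6]{Short}, which in turn builds
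on~\cite{KiersteadT81}. We take from there the grouping of regions in fours, the
doubling of the clique size, and the two outer cliques joined by either one or two
further cliques. Averaging over a distribution of inputs is Yao's
method~\cite{Yao77}. The new ingredients are a move that presents nothing, and
Lemma~\ref{lem:cycle}, which compares that move with the other two.

\section{Lower Bound}

\subsection{Technical Overview}

\subsubsection*{The Earlier Proof.}
Call the adversary Presenter. In~\cite{Short}, Presenter plays many copies of a
recursively constructed strategy side by side. Two lemmas on set systems show that
either the copies use many colors in total, or they split into four consecutive groups
with many common colors. In the second case Presenter adds cliques over the groups,
branching once more on the colors that these cliques receive.

\subsubsection*{Passing Instead of Searching.}
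Our Presenter never looks at a color. In each phase it merges regions in fours and
tosses a coin to decide whether to add cliques over them or to pass. We track the
\emph{average} number of colors in a region. A color present in all four regions is
unavailable for the new cliques. A color missing from some of them may be available,
but such a color raises the average when the regions merge, and it does so even if
Presenter passes. With a fair coin, this gain pays for every possible reuse.

The constant $5/2$ comes from the five-cycle. The two ways of adding cliques form
paths of three and four cliques with common ends. Together they make a cycle of five
cliques, on which a color can appear at most twice.

\subsection{Preliminaries}

Fix positive integers $n$ and $k$. For $0\le j\le n$, the \emph{$j$-blocks} are the
intervals
\[
\big[\,2\cdot4^j\,i,\ \ 2\cdot4^j\,(i+1)-1\,\big],\qquad i=0,1,\ldots,4^{n-j}-1.
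\]
Thus the $0$-blocks have unit length, and there is a single $n$-block.
For $j\ge1$, a $j$-block consists of four $(j-1)$-blocks $B_1,\ldots,B_4$, listed from
left to right, and three unit gaps between them. Cut it at the midpoints of these gaps
into closed intervals $P_1,\ldots,P_4$, and let $Q=P_2\cup P_3$.
Then $B_i\subseteq P_i$, consecutive $P_i$'s share an endpoint, and all five intervals
have lengths in $[1,4^j]$. See Figure~\ref{fig:moves}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.85cm,y=0.6cm]
\foreach \s in {0,8.5}{
  \begin{scope}[shift={(\s,0)}]
    \foreach \i in {1,2,3,4}{
      \draw[dashed] (2*\i-2,0) rectangle (2*\i-1,1);
      \node at (2*\i-1.5,0.5) {$B_{\i}$};
    }
    \draw[very thick] (0,1.5) -- node[above] {$P_1$} (1.5,1.5);
    \draw[very thick] (5.5,1.5) -- node[above] {$P_4$} (7,1.5);
    \draw[dotted] (1.5,0) -- (1.5,3) (5.5,0) -- (5.5,3);
  \end{scope}
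}
\draw[very thick] (1.5,2.5) -- node[above] {$Q$} (5.5,2.5);
\draw[very thick] (10,2.5) -- node[above] {$P_2$} (12,2.5);
\draw[very thick] (12,3) -- node[above] {$P_3$} (14,3);
\draw[dotted] (12,0) -- (12,3);
\end{tikzpicture}
\caption{A single bridge (left) and a double bridge (right) in one block}
\label{fig:moves}
\end{figure}

\subsubsection*{The Random Input.}
In phase $0$ Presenter introduces $k$ copies of every $0$-block and sets $w_0=k$.
In phase $j=1,\ldots,n$ it lets $t=w_{j-1}$ and makes one of three moves, chosen
independently of the past. The same move is made in all $j$-blocks.
\begin{enumerate}
\item \emph{Pass}, with probability $1/2$. Introduce nothing, and set $w_j=w_{j-1}$.
\item \emph{Single bridge}, with probability $1/4$. Introduce $t$ copies of each of
$P_1,P_4$ in every $j$-block. After that, introduce $t$ copies of $Q$ in every
$j$-block. Set $w_j=w_{j-1}+t$.
\item \emph{Double bridge}, with probability $1/4$. Introduce $t$ copies of each of
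$P_1,P_4$ in every $j$-block. After that, introduce $t$ copies of each of $P_2,P_3$ in
every $j$-block. Set $w_j=w_{j-1}+t$.
\end{enumerate}
Within each step the intervals arrive from left to right. In particular, the two
bridges begin with exactly the same sequence of intervals.

\begin{observation}\label{obs:width}
After phase $j$, each introduced interval lies in a $j$-block, and each point lies in
at most $w_j$ introduced intervals.
\end{observation}

\begin{proof}
We use induction on $j$; only the second claim, after a bridge, needs checking.
A point of a $(j-1)$-block lies in at most $w_{j-1}$ old intervals and in $t$ new ones.
Any other point lies in no old interval and in at most $2t\le w_{j-1}+t$ new ones.
\end{proof}

Hence the whole input is $w_n$-colorable (color greedily in the order of left
endpoints), and its lengths are in $[1,4^n]$.

\subsection{The \texorpdfstring{$5/2$}{5/2} Lower Bound}

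Say that five sets, listed in cyclic order, form a \emph{pentagon} if every two
cyclically consecutive ones are disjoint. An element belongs to at most two sets of a
pentagon.

\begin{lemma}\label{lem:cycle}
Let $X_1,\ldots,X_4$ be finite sets, and let $(Y_1,Y_2,Y_3,Y_4,Z)$ be a pentagon of
sets of size $t$. Suppose that $X_i\cap Y_i=\emptyset$ for all $i$, and that
$Z\cap(X_2\cup X_3)=\emptyset$. Put
\[
U=X_1\cup\cdots\cup X_4,\qquad
V_1=U\cup Y_1\cup Z\cup Y_4,\qquad
V_2=U\cup Y_1\cup\cdots\cup Y_4.
\]
Then
\[
2|U|+|V_1|+|V_2|\ \ge\ |X_1|+\cdots+|X_4|+5t.
\]
\end{lemma}

\begin{proof}
The right side is the total size of the nine sets $X_i$, $Y_i$, $Z$.
We compare how often an element $x$ is counted on the two sides.

If $x\in U$, it is counted four times on the left. It belongs to at most one of
$X_1,Y_1$, to at most one of $X_4,Y_4$, and to at most two of the remaining sets,
because $(X_2,Y_2,Y_3,X_3,Z)$ is a pentagon.

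If $x\notin U$, then on the right it is counted only in the pentagon
$(Y_1,Y_2,Y_3,Y_4,Z)$, so at most twice. If it is counted once, then
$x\in V_1\cup V_2$. If it is counted twice, then $x\in V_1\cap V_2$: one of the two
sets containing it is not $Z$, and one is neither $Y_2$ nor $Y_3$, as
$Y_2\cap Y_3=\emptyset$.
\end{proof}

Fix a deterministic online algorithm $A$ for $4^n$-interval coloring and run it on the
random input. After phase $j$, count in each $j$-block the distinct colors of the
intervals it contains, and let $c_j$ be the average of these counts.
Then $c_0=k$, and $c_n$ is the total number of colors used.

\begin{lemma}\label{lem:drift}
$\E[c_n]\ge\frac52\,\E[w_n]-\frac32k$.
\end{lemma}

\begin{proof}
Condition on the moves before phase $j$, and consider one $j$-block. Let $X_i$ be the
set of colors used so far in its sub-block $B_i$. Let $Y_1,Y_4$ be the sets of colors
that $A$ would give to the copies of $P_1,P_4$. These sets are the same for both
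bridges, since $A$ has seen the same input when it chooses them.
Let $Z$ be the set of colors of the copies of $Q$ under the single bridge, and let
$Y_2,Y_3$ be those of $P_2,P_3$ under the double bridge.

The single bridge is colored properly, so $Z$ is disjoint from $Y_1,X_2,X_3,Y_4$.
The double bridge is colored properly, so $Y_i$ is disjoint from $X_i$ for $i\le4$ and
from $Y_{i+1}$ for $i\le3$. Thus Lemma~\ref{lem:cycle} applies. After the three moves,
the set of colors in the block is $U$, $V_1$, and $V_2$, respectively, so its expected
size is
\[
\tfrac12|U|+\tfrac14|V_1|+\tfrac14|V_2|\ \ge\
\tfrac14\big(|X_1|+\cdots+|X_4|\big)+\tfrac54t.
\]
Averaging over all $j$-blocks, the conditional expectation of $c_j$ is at least
$c_{j-1}+\frac54t$. That of $w_j$ equals $w_{j-1}+\frac12t$.
Therefore $\E[c_j-\frac52w_j]$ is nondecreasing in $j$. For $j=0$ it equals $-\frac32k$.
\end{proof}

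\MainThm*

\begin{proof}
Each phase doubles $w_j$ with probability $1/2$, so $\E[w_n]=(3/2)^nk$, that is,
$\frac32k=(2/3)^{n-1}\,\E[w_n]$. Lemma~\ref{lem:drift} now reads
\begin{equation}\label{eq:final}
\E[c_n-\alpha_nw_n]\ge0.
\end{equation}
Hence some outcome has $c_n\ge\alpha_nw_n$. By Observation~\ref{obs:width}, this gives
an $\omega=w_n\ge k$ with $A(\omega)\ge\alpha_n\omega$. Since $k$ was arbitrary,
$\limsup_{\omega\to\infty}A(\omega)/\omega\ge\alpha_n$.
\end{proof}

\begin{remark}[Randomized algorithms]
The input distribution does not depend on $A$, so~\eqref{eq:final} can be averaged over
the coin tosses of a randomized algorithm. This yields a fixed input on which the
expected number of colors is at least $\alpha_nw_n$. So Theorem~\ref{thm:main} holds
for randomized algorithms against an oblivious adversary.
\end{remark}

\begin{remark}[Known $\omega$]
The strategies of~\cite{Short} work for every $\omega$, even one announced in advance.
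Ours can be made to do so too. Given $\omega,m\ge1$, take $n=5m$ and
$k=\lceil\omega/2^m\rceil$, and in phase $j$ use $t=\min(w_{j-1},\,\omega-w_{j-1})$.
The proofs of Observation~\ref{obs:width} and Lemma~\ref{lem:drift} are unchanged, as
they need only $0\le t\le w_{j-1}$. Now $w_n\le\omega$, with equality whenever the
number $S$ of bridge moves is at least $m$. By Markov's inequality,
$\Pr[S<m]\le2^m\,\E[2^{-S}]=2^m(3/4)^{5m}\le2^{-m}$. Lemma~\ref{lem:drift} then gives
an $\omega$-colorable input, with lengths in $[1,4^{5m}]$, on which $A$ uses at least
\[
\tfrac52(1-2^{-m})\,\omega-\tfrac32(2^{-m}\omega+1)
=\big(\tfrac52-2^{2-m}\big)\,\omega-\tfrac32
\]
colors.
\end{remark}

\appendix

\section{Open Problems}

Table~\ref{tab:lengths} compares the lengths needed by the two proofs.
Since $\alpha_3=37/18>2$, the threshold beyond which no $2$-competitive algorithm
exists lies between $\sigma=1$ and $\sigma=64$. We do not know its value.

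\begin{table}[ht]
\centering
\caption{Interval lengths that suffice for a given lower bound}
\label{tab:lengths}
\begin{tabular}{@{}lll@{}}
\toprule
ratio & $\sigma$ in~\cite{Short} & $\sigma$ in Theorem~\ref{thm:main}\\
\midrule
$2$    & $4^{39}+\epsi$   & $4^{3}$\\
$2.4$  & $4^{486}+\epsi$  & $4^{7}$\\
$2.49$ & $4^{7970}+\epsi$ & $4^{13}$\\
\bottomrule
\end{tabular}
\end{table}

The authors of~\cite{Short} conjecture that ratio $5/2$ is attainable for every
$\sigma$. Our argument does not settle this. It does show that the conjecture, if true,
is tight for randomized algorithms as well.

\end{document}
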